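\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,tikz}

\newcommand\Pt{\mathcal P}
\newcommand\NE{\mathrm{NE}}
\newcommand\NW{\mathrm{NW}}
\newcommand\SE{\mathrm{SE}}
\newcommand\SW{\mathrm{SW}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eproof}{\hfill\rule{0.5em}{1.5ex}\medskip}
\newenvironment{proof}{\noindent{\bf Proof.}}{\eproof}

\begin{document}

\title{Hamiltonian Plane Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every finite set of points in the plane, not all on one line, has a plane spanner that contains a Hamiltonian cycle and has stretch factor less than $4.94$. If no three points are collinear, the maximum degree can also be limited to $10$, with stretch factor $29.6$.
\end{abstract}

\section{Introduction}
Consider a graph on a finite planar point set $\Pt$, with edges drawn as straight segments. The graph is \emph{plane} if no edge passes through a vertex and no two edges meet except at a common endpoint. It is a \emph{$t$-spanner} if every two points $a,b\in\Pt$ are joined by a path of Euclidean length at most $t|ab|$; the least such $t$ is its \emph{stretch factor}. It is \emph{Hamiltonian} if some cycle visits every vertex. In a plane graph such a cycle is a simple polygon through all the points, and each side of the polygon is a wall for the remaining edges. For example, if one side joins $(-1,0)$ to $(1,0)$, and $\Pt$ also contains $(0,\varepsilon)$ and $(0,-\varepsilon)$, then every plane graph containing the polygon has stretch factor at least $1/\varepsilon$. An arbitrary polygon therefore cannot be completed to a good plane spanner.

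Stretch and Hamiltonicity have both been studied since the 1980s, largely on the same graphs. Chew showed that the Delaunay graphs defined by empty squares~\cite{Chew86} and by empty equilateral triangles~\cite{Chew89} are plane spanners. The ordinary Delaunay triangulation has stretch factor below $1.998$~\cite{Xia13}; see~\cite{MCD26} for recent progress. Much later work asks which additional properties a plane spanner can be given, such as small maximum degree~\cite{BKPX15,KPT17}. Bose and Smid~\cite{BS13} survey the area.

O'Rourke, Booth and Washington~\cite{OBW87} asked whether the Delaunay triangulation is always Hamiltonian, and Dillencourt~\cite{Dil87} showed that it is not. Since a triangulation has no room for further edges, this cannot be repaired by adding some. The Delaunay graph for equilateral triangles need not even have a matching that covers more than about two thirds of the points~\cite{BBMS14}. Hamiltonicity can be regained by allowing a bounded number of points inside the empty circles~\cite{KSV15,BCSS20}, but then edges cross. The result closest to ours is due to \'Abrego et al.~\cite{AAF09}, who proved that the Delaunay graph for squares always has a Hamiltonian \emph{path}. It need not have a cycle at all: for points on an increasing curve, the whole graph is a path. Thus each earlier graph in Table~\ref{tab:known} lacks one of the three properties. To our knowledge, it has been open whether they can be achieved together with any constant stretch factor.

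\begin{table}[htbp]
\begin{center}
\small
\begin{tabular}{|l|c|c|c|}\hline
Graph & Plane? & Stretch factor & Always Hamiltonian?\\ \hline\hline
Delaunay, circles & YES & $<1.998$~\cite{Xia13} & NO~\cite{Dil87}\\ \hline
Delaunay, triangles & YES & $2$~\cite{Chew89} & NO~\cite{BBMS14}\\ \hline
Delaunay, squares & YES & $<2.62$~\cite{BGHP12} & NO (path only~\cite{AAF09})\\ \hline
Delaunay of order $10$ & NO & $<1.998$~\cite{Xia13} & YES~\cite{KSV15}\\ \hline\hline
Thm.~\ref{thm:main} & YES & $<4.94$ & YES\\ \hline
Thm.~\ref{thm:degree} (degree $\le 10$) & YES & $<29.6$ & YES\\ \hline
\end{tabular}
\end{center}
\vspace{-1em}
\caption{Planarity, stretch and Hamiltonicity of geometric graphs.}
\label{tab:known}
\end{table}

We answer this question affirmatively for every point set that is not contained in a line, a condition that is clearly necessary. We cut $\Pt$ along a diameter $\ell r$ and build on each side a Delaunay graph for a suitably slanted rhombus. As in~\cite{AAF09}, we use the high connectivity of such graphs together with a theorem of Tutte type. The slant makes $\ell$ extreme in two directions at once, and this lets us prescribe both ends of a Hamiltonian path. We obtain a path from $\ell$ to $r$ on each side, and hence a cycle. The slant also keeps the sides of the rhombus transversal to the cut, so that every point can reach the other side without a long detour.

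\subsection{Notation and Definitions}
From here on $\Pt$ is a finite set not contained in a line, and $x(a),y(a)$ are the coordinates of a point $a$. Let $\ell,r\in\Pt$ be at maximum distance. Place $\ell$ at the origin and $r$ on the positive $x$-axis, and reflect if necessary so that some point of $\Pt$ lies strictly above that axis. Then
\begin{equation}
0<x(a)<x(r)\qquad\text{for all } a\in\Pt\setminus\{\ell,r\}.
\label{eq:slab}
\end{equation}
We use the maximality of $|\ell r|$ only through~(\ref{eq:slab}). The \emph{upper half} and the \emph{lower half} of $\Pt$ are
\[
\Pt^+=\{\ell,r\}\cup\{a\in\Pt: y(a)>0\},\qquad \Pt^-=\{a\in\Pt: y(a)\le 0\}.
\]
They share only $\ell$ and $r$, and $|\Pt^+|\ge3$. Each point $a$ receives the \emph{oblique coordinates}
\[
\xi(a)=\tfrac54\,x(a),\qquad \eta(a)=\tfrac34\,x(a)+|y(a)|.
\]
On each half this is an invertible linear change of coordinates. Its axes are spanned by the unit vectors $(\frac45,-\frac35)$ and $(0,1)$ for the upper half, and by their mirror images for the lower half. If two points $a,b$ of the same half differ by $(\alpha,\beta)$ in oblique coordinates, then
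\begin{equation}
|ab|^2=\alpha^2+\beta^2-\tfrac65\,\alpha\beta,\qquad\text{and in particular}\qquad |ab|\le|\alpha|+|\beta|.
\label{eq:metric}
\end{equation}
By~(\ref{eq:slab}), in each half $\ell$ minimizes both $\xi$ and $\eta$, and $r$ maximizes $\xi$.

The next definitions take place in the $(\xi,\eta)$-plane, where all squares are axis-parallel. The four open \emph{quadrants} at a point $a$ are $\NE(a)$, $\NW(a)$, $\SW(a)$ and $\SE(a)$. For instance, $\SE(a)$ consists of the points with larger $\xi$ and smaller $\eta$ than $a$. The \emph{box} of a segment $ab$ is the open axis-parallel rectangle with opposite corners $a$ and $b$. A finite set $S$ is \emph{generic} if no two of its points share a coordinate and no four lie on the boundary of a square. Its \emph{Delaunay graph} $D(S)$ joins $a$ and $b$ whenever some square has $a$ and $b$ on its boundary and no point of $S$ in its interior. A region is \emph{empty} if it contains no point of the set under consideration.

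We call $\Pt$ \emph{generic} if both halves are generic in oblique coordinates and no two points of $\Pt$ have the same $x$-coordinate. For generic $\Pt$, let $D^+$ and $D^-$ be the Delaunay graphs of the two halves, drawn back in the original plane. A point $a$ of a half is \emph{exposed} if $\SE(a)$ contains no point of that half. Joining the exposed points of $\Pt^+$ from left to right gives the \emph{upper chain}, and those of $\Pt^-$ give the \emph{lower chain}. Note that $\ell$ and $r$ are exposed in both halves.

Let $p\notin\{\ell,r\}$ be exposed. The \emph{target} of $p$ is the first exposed point $q$ of the other half to the right of $p$. The \emph{candidates} of $p$ are $q$ and the exposed points whose $x$-coordinate lies strictly between $x(p)$ and $x(q)$; the latter all belong to the half of $p$. The \emph{link} of $p$ is the segment from $p$ to a candidate that has the smallest slope if $p\in\Pt^+$, and the largest slope if $p\in\Pt^-$. Slopes are measured in the original plane, and ties go to the nearest candidate. (Such segments also appear in the standard triangulation of a monotone polygon~\cite{GJPT78}.)

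Our graph $H$ is the union of $D^+$, $D^-$ and all links. If $\ell r$ happens to be an edge of $D^+$, we subdivide it at the points of $\Pt$ that lie on it. This changes no path length.

Sec.~\ref{sec:basic} states three known theorems and the lemmas that we need. Sec.~\ref{sec:main} derives the main results from them. The lemmas are proved in Sec.~\ref{sec:proofs}, and Sec.~\ref{sec:conclusions} lists what remains open.

\section{Preliminaries}
\label{sec:basic}
The statements collected here are all that Sec.~\ref{sec:main} requires, so the proofs in Sec.~\ref{sec:proofs} can be read afterwards. The first is the tight bound of Bonichon, Gavoille, Hanusse and Perkovi\'c.

\begin{theorem}[\cite{BGHP12}]
\label{thm:square}
Let $S$ be generic. Then $D(S)$ is plane. If the coordinates of $a,b\in S$ differ by $M$ and $m$ in absolute value, where $M\ge m$, then $D(S)$ has a path from $a$ to $b$ whose Euclidean length in the $(\xi,\eta)$-plane is at most $(1+\sqrt2)M+m$.
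\end{theorem}

The second is a consequence of the Three Edge Lemma of Thomas and Yu and of Sanders. The lemma is usually phrased in terms of the bridges of a cycle. We need it only for the bridges that contain a vertex off the cycle.

\begin{theorem}[\cite{TY94,San96}]
\label{thm:tutte}
Let $G$ be a $2$-connected plane graph with outer cycle $C$, and let $F$ be a set of at most three edges of $C$. Then $G$ has a cycle $Z$ containing $F$ such that every component $K$ of $G-V(Z)$ has at most three neighbors on $Z$, and at most two if $K$ contains a vertex of $C$.
\end{theorem}

The third, due to Bose, Fagerberg, van Renssen and Verdonschot, is used only to bound the degree. For a set $E$ of non-crossing segments with endpoints in $\Pt$, the \emph{visibility graph} joins two points of $\Pt$ if the segment between them properly crosses no segment of $E$.

\begin{theorem}[\cite{BFRV19}]
\label{thm:constrained}
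Suppose that no three points of $\Pt$ are collinear and that each point is incident to at most $c$ segments of $E$. Then the visibility graph has a plane subgraph of maximum degree at most $6+c$ in which all distances are at most $6$ times those in the visibility graph.
\end{theorem}

Our first lemma removes degeneracies. It uses linear maps because they preserve collinearity and crossings.

\begin{lemma}
\label{lem:generic}
There are invertible linear maps arbitrarily close to the identity that fix the $x$-axis pointwise, preserve~(\ref{eq:slab}) and the sign of $y$, and make $\Pt$ generic.
\end{lemma}

Lem.~\ref{lem:quadrant} records elementary facts that are used throughout. The edges in part (ii) are those of the $L_\infty$ Yao graph with four cones~\cite{BDD10}.

\begin{lemma}
\label{lem:quadrant}
Let $S$ be generic, and let $Q$ be a quadrant at $a\in S$.
\begin{itemize}
\item[(i)] The box of every edge of $D(S)$ is empty.
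\item[(ii)] If $Q$ is not empty, then $a$ has a neighbor in $Q$.
\item[(iii)] If $Q$ is empty, then no edge of $D(S)$ meets $Q$.
\end{itemize}
\end{lemma}

By part (ii), we can start at any point and repeatedly step to a neighbor in the $\SE$ quadrant of the current point, until that quadrant is empty. We call the result an \emph{$\SE$-walk}, and define \emph{$\SW$-walks} likewise. The next lemma supplies the two halves of the Hamiltonian cycle.

\begin{lemma}
\label{lem:path}
Let $S$ be generic, with $|S|\ge2$. Suppose that $\ell\in S$ minimizes both $\xi$ and $\eta$, and that $r\in S$ maximizes $\xi$. Then $D(S)$ has a Hamiltonian path from $\ell$ to $r$.
\end{lemma}

Lemmas~\ref{lem:chain} through~\ref{lem:cross} describe how the halves fit together. In all three, $\Pt$ is generic.

\begin{lemma}
\label{lem:chain}
Both $\xi$ and $\eta$ increase along each chain. The upper chain is a path in $D^+$, and all of $D^+$ lies on or above it. The lower chain is a path in $D^-$, and all of $D^-$ lies on or below it.
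\end{lemma}

\begin{lemma}
\label{lem:plane}
The graph $H$ is plane.
\end{lemma}

\begin{lemma}
\label{lem:cross}
If $a$ is exposed in $\Pt^+$ and $b$ is exposed in $\Pt^-$, then $H$ has a path from $a$ to $b$ of length at most $2|x(a)-x(b)|+y(a)-y(b)$.
\end{lemma}

\section{$H$ is a Hamiltonian Plane Spanner}
\label{sec:main}
We first treat generic point sets. We then remove that assumption, and finally reduce the degree.

\begin{theorem}
\label{thm:generic}
If $\Pt$ is generic, then $H$ is a Hamiltonian plane $t$-spanner with $t=\sqrt{13+8\sqrt2}$.
\end{theorem}
\begin{proof}
The graph is plane by Lem.~\ref{lem:plane}. By Lem.~\ref{lem:path}, each of $D^+$ and $D^-$ has a Hamiltonian path from $\ell$ to $r$. The path in $D^+$ has at least three vertices, so it does not use the edge $\ell r$ and is unaffected by its subdivision. The two paths share only their endpoints, and together they cover $\Pt$. They therefore form a Hamiltonian cycle of $H$.

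To bound the stretch factor, fix two points $a,b\in\Pt$.

\paragraph{Case 1:} $a$ and $b$ belong to the same half. Let $M\ge m$ be the absolute differences of their oblique coordinates. The quadratic form in~(\ref{eq:metric}) is at most $\frac85(\alpha^2+\beta^2)$. Hence the path from Thm.~\ref{thm:square}, drawn in the original plane, has length at most
\begin{equation}
\sqrt{8/5}\,\bigl((1+\sqrt2)M+m\bigr).
\label{eq:same}
\end{equation}
Again by~(\ref{eq:metric}),
\[
|ab|^2\ \ge\ M^2+m^2-\tfrac65Mm\ =\ \bigl(m-\tfrac35M\bigr)^2+\bigl(\tfrac45M\bigr)^2 .
\]
The Cauchy--Schwarz inequality now gives
\[
(1+\sqrt2)M+m=\bigl(m-\tfrac35M\bigr)+\bigl(2+\tfrac54\sqrt2\bigr)\cdot\tfrac45M
\ \le\ \sqrt{\tfrac{65}{8}+5\sqrt2}\;|ab|.
\]
Substituting this in~(\ref{eq:same}) bounds the length of the path by $\sqrt{13+8\sqrt2}\,|ab|$.

\paragraph{Case 2:} $a\in\Pt^+$ and $b\in\Pt^-$. Put $X=|x(a)-x(b)|$ and $Y=y(a)-y(b)$, so that $|ab|^2=X^2+Y^2$. Take $\SE$-walks from $a$ in $D^+$ and from $b$ in $D^-$. They end at exposed points $a'$ and $b'$. Let $\lambda\ge0$ be the total increase of $\xi$ along the two walks, and let $\mu\ge0$ be the total decrease of $\eta$. By~(\ref{eq:metric}), the walks have combined length at most $\lambda+\mu$.

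Since $x=\frac45\xi$ and $|y|=\eta-\frac35\xi$, we have
\begin{equation}
|x(a')-x(b')|\le X+\tfrac45\lambda,\qquad y(a')-y(b')=Y-\tfrac35\lambda-\mu .
\label{eq:drift}
\end{equation}
The left side of the second relation is nonnegative, so $\lambda\le\frac53Y$. Join $a'$ to $b'$ by the path from Lem.~\ref{lem:cross}. By~(\ref{eq:drift}), the resulting route from $a$ to $b$ has length at most
\[
(\lambda+\mu)+2\bigl(X+\tfrac45\lambda\bigr)+\bigl(Y-\tfrac35\lambda-\mu\bigr)
\ =\ 2X+Y+2\lambda\ \le\ 2X+\tfrac{13}{3}Y .
\]
This is at most $\frac13\sqrt{205}\,|ab|$, and $\frac13\sqrt{205}<4.78<t$.
\end{proof}

\begin{theorem}
\label{thm:main}
Every finite planar point set that is not contained in a line has a Hamiltonian triangulation with stretch factor at most $\sqrt{13+8\sqrt2}<4.94$.
\end{theorem}
\begin{proof}
Choose maps $L_1,L_2,\ldots$ as in Lem.~\ref{lem:generic} that converge to the identity. Apply Thm.~\ref{thm:generic} to $L_j(\Pt)$ and map the resulting graph back by $L_j^{-1}$. This gives a Hamiltonian plane graph on $\Pt$ with stretch factor at most $t\,\|L_j\|\,\|L_j^{-1}\|$, which tends to $t$. There are finitely many graphs on $\Pt$, so one of them occurs infinitely often, and its stretch factor is at most $t$. Completing it to a triangulation keeps the cycle and increases no distance.
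\end{proof}

\begin{theorem}
\label{thm:degree}
Every set of at least three points in the plane, no three collinear, has a Hamiltonian plane spanner with maximum degree at most $10$ and stretch factor less than $29.6$.
\end{theorem}
\begin{proof}
Let $E$ be the edge set of a Hamiltonian cycle in the triangulation from Thm.~\ref{thm:main}. No edge of the triangulation crosses $E$, so the visibility graph of $E$ is a $t$-spanner. Thm.~\ref{thm:constrained} with $c=2$ gives a plane $6t$-spanner of maximum degree at most $8$, none of whose edges crosses $E$. Adding $E$ keeps it plane, makes it Hamiltonian, and raises each degree by at most $2$. Finally, $6t<29.6$.
\end{proof}

\section{Proofs of Lemmas from \S\ref{sec:basic}}
\label{sec:proofs}

\subsection{Proof of Lem.~\ref{lem:generic}}
Consider the maps $(x,y)\mapsto(x+sy,\,(1+s')y)$. For small $s$ and $s'$ they are invertible and preserve~(\ref{eq:slab}) and the sign of $y$. It suffices to show that the pairs $(s,s')$ for which the image is not generic lie on finitely many lines.

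For two distinct points of $\Pt$, the difference of their new $x$-coordinates is an affine function of $(s,s')$ that is not identically zero. The same holds for the new $\eta$-coordinates of two points in the same half. Indeed, if their $y$-coordinates differ then the coefficient of $s'$ is nonzero, and otherwise the difference is a nonzero constant. Exclude the lines on which these functions vanish.

Now suppose that four points of one half lie on the boundary of a square. No two share a coordinate, so there is one on each side. Call them $a$ (left), $b$ (right), $c$ (bottom) and $d$ (top). Then
\begin{equation}
\xi(b)-\xi(a)=\eta(d)-\eta(c).
\label{eq:four}
\end{equation}
If $y(c)=y(d)$, then $|\xi(d)-\xi(c)|=\frac53(\eta(d)-\eta(c))$ exceeds the side length of the square, which is impossible. So $y(c)\ne y(d)$, the coefficient of $s'$ in~(\ref{eq:four}) is nonzero, and~(\ref{eq:four}) defines a line. There are finitely many quadruples.
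\eproof

\subsection{Proof of Lem.~\ref{lem:quadrant}}
The box of an edge lies in the interior of every square that contains both endpoints, which proves (i). For (ii), grow a square with corner $a$ into $Q$ until its boundary first reaches a point of $S\cap Q$. The interior of this square is empty, so that point is a neighbor of $a$.

For (iii), assume by symmetry that $Q=\SE(a)$, and suppose that an edge meets $Q$. Then it has an endpoint $u$ with $\xi(u)>\xi(a)$ and an endpoint $v$ with $\eta(v)<\eta(a)$. Since $Q$ is empty and $S$ is generic, $u\in\NE(a)$ and $v\in\SW(a)$. Hence $a$ lies in the box of $uv$, contrary to (i).
\eproof

\subsection{Proof of Lem.~\ref{lem:path}}
Add a point $\sigma$ that lies in $\SE(a)$ for every $a\in S$. Choose it so that $S\cup\{\sigma\}$ is generic, which excludes only finitely many lines. Let $G=D(S\cup\{\sigma\})$. This graph is plane by Thm.~\ref{thm:square}, and $G-\sigma$ is a subgraph of $D(S)$. The only point in $\SE(\ell)$ is $\sigma$, and the same is true of $\SE(r)$. By Lem.~\ref{lem:quadrant}(ii), both $\ell\sigma$ and $r\sigma$ are edges of $G$. It suffices to find a Hamiltonian cycle of $G$ through these two edges, and then delete $\sigma$.

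\paragraph{$G$ is $2$-connected.} Let $v\in S\setminus\{\ell\}$. An $\SE$-walk from $v$ ends at $\sigma$. An $\SW$-walk from $v$ avoids $\sigma$ and ends at $\ell$, and we extend it by the edge $\ell\sigma$. The inner vertices of the first path have larger $\xi$ than $v$, and those of the second have smaller $\xi$, so the paths are internally disjoint. Consequently, after deleting any vertex of $S$, all other vertices remain connected to $\sigma$. After deleting $\sigma$, they remain connected to $\ell$.

\paragraph{The outer cycle.} Let $C$ be the outer cycle of $G$. By Lem.~\ref{lem:quadrant}(iii), every vertex with an empty quadrant lies on $C$. In particular, $C$ contains the vertex $\tau$ with the largest $\eta$.

The edge $\ell\sigma$ has negative slope and all other vertices lie in $\NE(\ell)$. So it is a convex hull edge and belongs to $C$. The edge $r\sigma$ belongs to $C$ as well. To see this, note that any other edge meeting the half-plane $\xi>\xi(r)$ has the form $v\sigma$ with $\xi(v)<\xi(r)$. The box of $v\sigma$ does not contain $r$, so $\eta(v)<\eta(r)$. Within that half-plane, $v\sigma$ therefore runs below $r\sigma$. Hence the upward ray from the midpoint of $r\sigma$ meets no other edge.

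\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.95]
\fill[gray!25] (0.4,1) rectangle (3,2);
\fill[gray!25] (1,-0.2) rectangle (3,-2);
\fill[gray!25] (-0.3,-1) rectangle (-3,-2);
\fill[gray!25] (-1,0.3) rectangle (-3,2);
\draw[dashed] (-1,-1) rectangle (1,1);
\fill (0.4,1) circle (2pt) node[above left] {$u_N$};
\fill (1,-0.2) circle (2pt) node[above right] {$u_E$};
\fill (-0.3,-1) circle (2pt) node[below right] {$u_S$};
\fill (-1,0.3) circle (2pt) node[below left] {$u_W$};
\node at (0,0) {$K$};
\node at (1.8,1.5) {\small $\NE(u_N)$};
\node at (2,-1.2) {\small $\SE(u_E)$};
\node at (-1.7,-1.5) {\small $\SW(u_S)$};
\node at (-2,1.2) {\small $\NW(u_W)$};
\end{tikzpicture}
\caption{Lem.~\ref{lem:path}: four pairwise disjoint quadrants that avoid $K$.}
\label{fig:pinwheel}
\end{figure}

\paragraph{The Hamiltonian cycle.} Let $F$ consist of $\ell\sigma$, $r\sigma$ and an edge of $C$ incident to $\tau$, and let $Z$ be the cycle given by Thm.~\ref{thm:tutte}. Suppose that $G-V(Z)$ has a component $K$. Then $\ell,\sigma,\tau\notin K$, and every neighbor of $K$ outside $K$ lies on $Z$.

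Let $u_N$ and $u_S$ be the vertices of $K$ with the largest and smallest $\eta$. Let $u_E$ and $u_W$ be those with the largest and smallest $\xi$. These four vertices need not be distinct. The quadrants
\begin{equation}
\NE(u_N),\qquad \SE(u_E),\qquad \SW(u_S),\qquad \NW(u_W)
\label{eq:pinwheel}
\end{equation}
contain no vertex of $K$ (see Fig.~\ref{fig:pinwheel}). They are also pairwise disjoint: the $\eta$-coordinate separates the first from the second and third, and the third from the fourth, while the $\xi$-coordinate separates the other three pairs.

We have $\sigma\in\SE(u_E)$ and $\ell\in\SW(u_S)$. Moreover, $\tau$ lies in $\NE(u_N)$ or in $\NW(u_N)$. Both of these quadrants lie above all of $K$, and both are disjoint from $\SE(u_E)$ and $\SW(u_S)$. By Lem.~\ref{lem:quadrant}(ii), $K$ thus has at least three neighbors on $Z$. By Thm.~\ref{thm:tutte}, $K$ contains no vertex of $C$, and so no vertex of $K$ has an empty quadrant. But then each of the four quadrants in~(\ref{eq:pinwheel}) contains a neighbor of $K$ on $Z$, contradicting Thm.~\ref{thm:tutte}. Hence $Z$ is Hamiltonian.
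\eproof

\subsection{Proof of Lem.~\ref{lem:chain}}
We argue for the upper half, where ``above'' has the same meaning in both coordinate systems. The lower half is its mirror image.

No exposed point lies in the $\SE$ quadrant of another, so $\eta$ increases with $\xi$ along the chain. Let $p$ and $p'$ be consecutive exposed points, with $p$ on the left, and let $Q$ be the open quadrant given by $\xi>\xi(p)$ and $\eta<\eta(p')$. If $Q$ contained a point of $\Pt^+$, an $\SE$-walk from it would end at an exposed point in $Q$. That point would lie between $p$ and $p'$ on the chain, which is impossible. So $Q$ is empty. A large square placed in the corner of $Q$ has $p$ on its left side and $p'$ on its top side, so $pp'$ is an edge of $D^+$. All points below this edge lie in $Q$ or share their $\xi$-coordinate with $p$ or $p'$. Hence no vertex of $D^+$ lies below the chain.

Suppose that an edge of $D^+$ has a point strictly below the chain. Since $D^+$ is plane and contains the chain, the whole interior of this edge lies below the chain. Its endpoints must then be exposed points that are not consecutive. An exposed point between them lies in the box of the edge, contrary to Lem.~\ref{lem:quadrant}(i).
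\eproof

\subsection{Proof of Lem.~\ref{lem:plane}}
The upper chain lies in the half-plane $y\ge0$ and the lower chain in $y\le0$. We distinguish two cases.

\paragraph{Case 1:} $\ell r$ is not an edge of $D^+$. Then every edge of the upper chain has an endpoint with $y>0$. So, except at $\ell$ and $r$, the upper chain is strictly above the lower chain. Call the open region between them the \emph{corridor}. By Thm.~\ref{thm:square} and Lem.~\ref{lem:chain}, $D^+\cup D^-$ is plane and avoids the corridor.

We first show that each link either is a chain edge or has its interior in the corridor. Let $pp'$ be the link of $p$, and let $q$ be the target of $p$. Assume that $p\in\Pt^+$; the other case is symmetric. Over the interval $[x(p),x(q)]$, the lower chain consists of part of a single edge ending at $q$. The point $p$ is strictly above this edge, and $p'$ is either strictly above it or equal to $q$. Thus the interior of the link is strictly above the lower chain.

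Every vertex of the upper chain whose $x$-coordinate lies strictly between $x(p)$ and $x(p')$ is a candidate of $p$. By the choice of $p'$, including the rule for ties, it is strictly above the link. At $x(p')$ the upper chain either passes through $p'$ or is strictly above it. Therefore the link is an edge of the upper chain, or its interior is strictly below that chain.

It remains to compare two links $pp'$ and $uu'$, where $x(p)<x(u)$ and again $p\in\Pt^+$. If $x(u)\ge x(p')$, they can meet only at a common endpoint. Otherwise $u$ is a candidate of $p$ that lies strictly above the line $pp'$, and $u$ has the same target as $p$. Every candidate of $u$ is a candidate of $p$, so it lies on or above the line $pp'$. To the right of $p'$, the line $up'$ runs strictly below the line $pp'$. So $u$ prefers its candidate $p'$ to every candidate further right, and $x(u')\le x(p')$. Hence $u'$ equals $p'$ or lies strictly above the segment $pp'$. The two links meet at most at their common endpoint $p'$.

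\paragraph{Case 2:} $\ell r$ is an edge of $D^+$. Its box is empty, so by Lem.~\ref{lem:chain} the only exposed points of $\Pt^+$ are $\ell$ and $r$. Every link therefore starts in $\Pt^-$, has target $r$, and lies in the half-plane $y\le0$. The last two paragraphs of Case~1 still apply in mirror image. They show that each link is an edge of the lower chain or has its interior strictly above that chain, and that links meet only at common endpoints. So $D^-$ together with the links is a plane graph on $\Pt^-$.

The edges of $D^+$ other than $\ell r$ meet the half-plane $y\le0$ only at $\ell$ or $r$. Finally, suppose that the interior of a link or of an edge of $D^-$ meets the $x$-axis. Then that segment lies along the axis and joins two consecutive points of $\Pt$ on it. It coincides with one of the pieces into which $\ell r$ was subdivided.
\eproof

\subsection{Proof of Lem.~\ref{lem:cross}}
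Assume that $x(a)\le x(b)$; the opposite case is the mirror image. If $a\in\{\ell,r\}$, let $q=a$. Otherwise let $q$ be the target of $a$. In both cases $q$ lies on the lower chain and $x(a)\le x(q)\le x(b)$.

We first go from $a$ to $q$. If $a\ne q$, follow links starting at $a$. The link of the current point $p$ leads either to $q$ or to an exposed point of $\Pt^+$ whose target is still $q$. Its slope is at most that of $pq$, which is nonpositive. So this path moves to the right and never rises, and its length is at most
\begin{equation}
\bigl(x(q)-x(a)\bigr)+\bigl(y(a)-y(q)\bigr).
\label{eq:links}
\end{equation}
Then follow the lower chain from $q$ to $b$. By Lem.~\ref{lem:chain} and~(\ref{eq:metric}), the length of this part is at most the increase of $\xi+\eta$ along it. On the lower half $\xi+\eta=2x-y$, so the increase is
\begin{equation}
2\bigl(x(b)-x(q)\bigr)+\bigl(y(q)-y(b)\bigr).
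\label{eq:along}
\end{equation}
The sum of~(\ref{eq:links}) and~(\ref{eq:along}) is at most $2\bigl(x(b)-x(a)\bigr)+y(a)-y(b)$.
\eproof

\section{Conclusions}
\label{sec:conclusions}
Planarity, Hamiltonicity and constant stretch are compatible on every finite point set that is not contained in a line. Stretch factor $4.94$ suffices, and bounded degree can be required as well when no three points are collinear. We do not know whether a Hamiltonian cycle forces a larger worst-case stretch factor or degree than planarity alone. Our argument also gives no control over the length of the cycle. It remains open whether the cycle can be chosen within a constant factor of a shortest tour while the stretch factor stays bounded.

\begin{thebibliography}{99}

\bibitem{AAF09}
B.~M. \'Abrego, E.~M. Arkin, S.~Fern\'andez-Merchant, F.~Hurtado, M.~Kano, J.~S.~B. Mitchell, and J.~Urrutia.
Matching points with squares.
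\emph{Discrete \& Computational Geometry}, 41(1):77--95, 2009.

\bibitem{BBMS14}
J.~Babu, A.~Biniaz, A.~Maheshwari, and M.~Smid.
Fixed-orientation equilateral triangle matching of point sets.
\emph{Theoretical Computer Science}, 555:55--70, 2014.

\bibitem{BGHP12}
N.~Bonichon, C.~Gavoille, N.~Hanusse, and L.~Perkovi\'c.
The stretch factor of $L_1$- and $L_\infty$-Delaunay triangulations.
In \emph{Proc. 20th European Symposium on Algorithms}, 2012. arXiv:1202.5127.

\bibitem{BKPX15}
N.~Bonichon, I.~Kanj, L.~Perkovi\'c, and G.~Xia.
There are plane spanners of degree 4 and moderate stretch factor.
\emph{Discrete \& Computational Geometry}, 53(3):514--546, 2015.

\bibitem{BCSS20}
P.~Bose, P.~Cano, M.~Saumell, and R.~I. Silveira.
Hamiltonicity for convex shape Delaunay and Gabriel graphs.
\emph{Computational Geometry}, 89:101629, 2020.

\bibitem{BDD10}
P.~Bose, M.~Damian, K.~Dou\"{\i}eb, J.~O'Rourke, B.~Seamone, M.~Smid, and S.~Wuhrer.
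$\pi/2$-angle Yao graphs are spanners.
arXiv:1001.2913, 2010.

\bibitem{BFRV19}
P.~Bose, R.~Fagerberg, A.~van Renssen, and S.~Verdonschot.
On plane constrained bounded-degree spanners.
\emph{Algorithmica}, 81(4):1392--1415, 2019. arXiv:1704.03596.

\bibitem{BS13}
P.~Bose and M.~Smid.
On plane geometric spanners: A survey and open problems.
\emph{Computational Geometry}, 46(7):818--830, 2013.

\bibitem{Chew86}
L.~P. Chew.
There is a planar graph almost as good as the complete graph.
In \emph{Proc. 2nd Symposium on Computational Geometry}, pages 169--177, 1986.

\bibitem{Chew89}
L.~P. Chew.
There are planar graphs almost as good as the complete graph.
\emph{Journal of Computer and System Sciences}, 39:205--219, 1989.

\bibitem{Dil87}
M.~B. Dillencourt.
A non-Hamiltonian, nondegenerate Delaunay triangulation.
\emph{Information Processing Letters}, 25:149--151, 1987.

\bibitem{GJPT78}
M.~R. Garey, D.~S. Johnson, F.~P. Preparata, and R.~E. Tarjan.
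Triangulating a simple polygon.
\emph{Information Processing Letters}, 7(4):175--179, 1978.

\bibitem{KSV15}
T.~Kaiser, M.~Saumell, and N.~Van Cleemput.
10-Gabriel graphs are Hamiltonian.
\emph{Information Processing Letters}, 115(11):877--881, 2015.

\bibitem{KPT17}
I.~Kanj, L.~Perkovi\'c, and D.~T\"urko\u{g}lu.
Degree four plane spanners: Simpler and better.
\emph{Journal of Computational Geometry}, 8(2):3--31, 2017.

\bibitem{MCD26}
G.~Mo, K.~Cheng, and H.~Ding.
The stretch factor of planar Delaunay triangulations is nearly determined.
arXiv:2609.07979, 2026.

\bibitem{OBW87}
J.~O'Rourke, H.~Booth, and R.~Washington.
Connect-the-dots: A new heuristic.
\emph{Computer Vision, Graphics, and Image Processing}, 39:258--266, 1987.

\bibitem{San96}
D.~P. Sanders.
On Hamilton cycles in certain planar graphs.
\emph{Journal of Graph Theory}, 21(1):43--50, 1996.

\bibitem{TY94}
R.~Thomas and X.~Yu.
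4-connected projective-planar graphs are Hamiltonian.
\emph{Journal of Combinatorial Theory, Series B}, 62(1):114--132, 1994.

\bibitem{Xia13}
G.~Xia.
The stretch factor of the Delaunay triangulation is less than 1.998.
\emph{SIAM Journal on Computing}, 42(4):1620--1659, 2013.

\end{thebibliography}

\end{document}
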